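\documentclass{amsart}
\usepackage{a4wide}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{example}[theorem]{Example}
\newcommand{\kk}{\mathsf k}
\newcommand{\blk}{\mathsf B}

\title{Almost all pairs of Jordan types commute}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\begin{abstract}
Two partitions of $n$ \emph{commute} if they are the Jordan types of two commuting nilpotent $n\times n$ matrices. The partitions commuting with a given one have been determined only for a few special shapes.\par
We prove that almost all pairs of partitions of $n$ commute. More precisely, we give explicit conditions on a single partition, satisfied by all but a proportion $O((\log n)^{-1/2})$ of the partitions of $n$, such that any two partitions satisfying them commute. The matrices can be chosen with entries $0$ and $1$, independently of the field. The main tool is a construction of commuting pairs by gluing two $\kk[x,y]$-modules along a Ferrers diagram.
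\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $\kk$ be a field. The conjugacy class of a nilpotent $n\times n$ matrix $B$ over $\kk$ is recorded by its \emph{Jordan type} $P_B$, the partition of $n$ that lists the sizes of its Jordan blocks. Partitions $P,Q$ of $n$ are said to \emph{commute} if $P=P_A$ and $Q=P_B$ for nilpotent matrices with $AB=BA$. Which pairs commute? Work on this question goes back to P.~Oblak, D.~Panyushev, R.~Basili and A.~Iarrobino \cite{Ob,Pan,BaI}; it is surveyed by L.~Khatami \cite{Kh} and T.~Ko\v{s}ir \cite{Ko}. J.~Britnell and M.~Wildon showed that the answer can depend on the field \cite{BW}.

Most progress has concerned the extreme case. Over an infinite field the variety $\mathcal N_B$ of nilpotent matrices commuting with $B$ is irreducible \cite{Ba1}, so among the partitions commuting with $P$ there is a largest one, $\mathfrak D(P)$, in the dominance order. It is \emph{stable}, meaning that its parts differ by at least two \cite{BaI,KO}, and it is computed by a recursion that Oblak conjectured and Basili proved \cite{Ba2}. The fibres of $\mathfrak D$ are described by the Box Theorem, conjectured in \cite{IKVZ} and proved by J.~Irving, Ko\v{s}ir and M.~Mastnak \cite{IKM}. For $B$ of stable type $Q$ with two parts, M.~Boij, Iarrobino and Khatami found the equations of the strata of $\mathcal N_B$ indexed by $\mathfrak D^{-1}(Q)$ \cite{BIK}.

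Less is known about a general pair. The full list of partitions commuting with $P$ is available when $P=(n)$, when $P$ has no part larger than two \cite{Ob,BW}, when $P$ has two equal parts \cite{BDKOS}, and when $P$ is a hook \cite{KhKo}. A partition commutes with its conjugate \cite{Bar}, and two partitions commute if both arise from a third by splitting its parts into almost rectangular partitions \cite{BW}. These results cover a vanishing proportion of the $p(n)^2$ pairs (for the last one see Proposition~\ref{prop:old}). In the other direction, only $n$ partitions commute with $(n)$, two distinct stable partitions never commute \cite{Ko}, and two partitions in the same fibre of $\mathfrak D$ need not commute \cite{KhKo}. One might therefore expect commuting to be rare.

Our main result shows the opposite. Definition~\ref{def:typical} calls a partition \emph{typical} if its frequencies satisfy seven explicit counting conditions.

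\begin{theorem}\label{thm:main}
All but $O\bigl(p(n)/\sqrt{\log n}\bigr)$ of the partitions of $n$ are typical, and for $n$ sufficiently large any two typical partitions $P,Q$ of $n$ commute. Moreover, there are integer matrices $A,B$ with entries in $\{0,1\}$ and $AB=BA$ whose Jordan types over every field are $P$ and $Q$.
\end{theorem}

\begin{cor}\label{cor:main}
Over every field, the number of ordered pairs of commuting partitions of $n$ is
\[
\bigl(1-O((\log n)^{-1/2})\bigr)\,p(n)^2 .
\]
If $P_B$ is typical, then $\mathcal N_B$ meets all but a proportion $O((\log n)^{-1/2})$ of the nilpotent orbits, and the centralizer of $1+B$ in $GL_n(\kk)$ meets all but that proportion of the unipotent classes.
\end{cor}

The algebraic input is Theorem~\ref{thm:glue}. It produces commuting pairs in which an arbitrary Ferrers diagram is taken, row by row, from some long parts and handed, column by column, to some shorter parts. After establishing the properties of typical partitions in Section~\ref{sec:typical}, we take a typical pair apart in Section~\ref{sec:proof} by removing commuting pairs of subpartitions.

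There are three stages. First, each long part of one partition is matched with a cluster of nearly equal parts of the other, and gluing disposes of the difference in their sums. Next, the parts of medium size are matched with nearby parts, and gluing disposes of the shifts. Finally the short parts are cancelled with the help of a reserve of common parts set aside at the start. This last idea is borrowed from the absorption method of extremal combinatorics \cite{RRS}. We have not tried to optimize constants, and the proof needs $n$ to be very large.

In Section~\ref{sec:remarks} we show that the proportion of pairs that do not commute is at least $n^{-1/2-o(1)}$, and that almost no pair is realized by matrices with a common cyclic vector.

\section{Notations and background}
We identify a partition $P$ with its frequency sequence $(f_1(P),f_2(P),\dots)$, where $f_i(P)$ is the number of parts of size $i$. Thus the union $P\cup Q$ is the sum of the two sequences, $P-Q$ is their difference, and $P\subset Q$ means $f_i(P)\le f_i(Q)$ for all $i$. The \emph{mass} of $P$ is $|P|=\sum if_i(P)$, its \emph{length} is its number of parts, and $P'$ is its conjugate. Parts equal to zero are discarded.

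Let $J_u$ be the nilpotent Jordan block of size $u$, and let $[u]^g$ be the Jordan type of $J_u^g$. For $u\ge g$ this is the \emph{almost rectangular} partition of $u$ into $g$ parts, each equal to $\lfloor u/g\rfloor$ or $\lceil u/g\rceil$.

\begin{definition}
We write $P\sim Q$ if there are commuting integer matrices with entries in $\{0,1\}$ that are nilpotent of Jordan types $P$ and $Q$ over every field.
\end{definition}

This relation is reflexive and symmetric, but not transitive. Powers of a Jordan block and direct sums give
\begin{equation}\label{eq:basic}
(u)\sim[u]^g,\qquad [u]^g\sim [u]^{g'},\qquad P_1\sim Q_1\text{ and }P_2\sim Q_2\ \Longrightarrow\ P_1\cup P_2\sim Q_1\cup Q_2 .
\end{equation}
So if $P_1\subset P$, $Q_1\subset Q$ and $P_1\sim Q_1$, then in order to prove $P\sim Q$ it suffices to prove $P-P_1\sim Q-Q_1$. We call this \emph{removing} the pair $(P_1,Q_1)$.

From now on $n$ is large, implied constants are absolute, and
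\[
s=\frac{\sqrt{6n}}{\pi},\qquad \lambda=\log s,\qquad q=e^{-1/s}.
\]
Let $\Pr_n$ be the uniform measure on partitions of $n$. Let $\Pr$ be the measure on all partitions under which the frequencies are independent, with $\Pr(f_i\ge k)=q^{ik}$. Then $\Pr(P_1\subset P)=q^{|P_1|}$ for each fixed $P_1$. We use the result of B.~Fristedt \cite{Fr} that $\Pr_n$ is $\Pr$ conditioned on $|P|=n$, and that $\Pr(|P|=n)$ is asymptotic to $(96n^3)^{-1/4}$, which has order $s^{-3/2}$. The next lemma is a standard form of his conditioning device.

\begin{lemma}\label{lem:transfer}
For any event $\mathcal E$ we have $\Pr_n(\mathcal E)=O(s^{3/2}\Pr(\mathcal E))$. If $\mathcal E$ does not depend on the frequencies $f_i$ with $s<i\le 2s$, then $\Pr_n(\mathcal E)=O(\Pr(\mathcal E))$.
\end{lemma}

\begin{proof}
The first claim is immediate. For the second, condition on the other frequencies. It then suffices to show that $X=\sum_{s<i\le 2s}if_i$ takes each value with probability $O(s^{-3/2})$. Since $e^{-2}\le q^i\le e^{-1}$ here, the characteristic function of $X$ at $2\pi\theta$ has modulus
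\[
\prod_{s<i\le 2s}\Bigl(1+\frac{4q^i\sin^2\pi i\theta}{(1-q^i)^2}\Bigr)^{-1/2}\le\exp\Bigl(-c\sum_{s<i\le2s}\sin^2\pi i\theta\Bigr)
\]
for some $c>0$. The last sum is at least a constant times $s^3\theta^2$ for $|\theta|\le 1/(4s)$. Summing a geometric series shows that it is at least a constant times $s$ for $1/(4s)\le|\theta|\le1/2$. Integrating over $|\theta|\le 1/2$ gives the bound.
\end{proof}

\section{Gluing along a Ferrers diagram}
For a partition $\nu$, let $V_\nu$ be the quotient of $\kk[a,b]$ by the monomial ideal that leaves the basis $a^ib^{k-1}$, $0\le i<\nu_k$. If the diagram of $\mu$ lies in that of $\nu$, let $V_{\nu/\mu}$ be the kernel of $V_\nu\to V_\mu$. It has the basis $a^ib^{k-1}$, $\mu_k\le i<\nu_k$.

\begin{lemma}\label{lem:skew}
Let $\nu=(\nu_1,\dots,\nu_d)$ satisfy $\nu_k-\nu_{k+1}\ge g\geq 1$ for $k<d$, and let $z=a^g+b\phi$ with $\phi\in\kk[a,b]$. Then $z$ has Jordan type $\bigcup_k[\nu_k-\mu_k]^g$ on $V_{\nu/\mu}$, and the basis monomials $a^ib^{k-1}$ with $i<\mu_k+g$ generate Jordan chains that form a basis.
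\end{lemma}

\begin{proof}
Give $a$ weight $1$ and $b$ weight $g$. By the hypothesis on $\nu$,
\begin{equation}\label{eq:vanish}
\text{a monomial divisible by $b^{k-1}$ of weight at least $\nu_k+g(k-1)$ vanishes in $V_\nu$.}
\end{equation}
Every term of $z$ has weight at least $g$, so $z^ea^ib^{k-1}=0$ when $i+ge\ge\nu_k$. Also $z^ea^ib^{k-1}\equiv a^{i+ge}b^{k-1}$ modulo $b^k$. Hence the elements $z^ea^ib^{k-1}$ with $\mu_k\le i<\mu_k+g$ and $i+ge<\nu_k$ form a basis of Jordan chains. For fixed $k$, the chain lengths are the parts of $[\nu_k-\mu_k]^g$.
\end{proof}

\begin{theorem}\label{thm:glue}
Let $g$, $m_1>\dots>m_d$ and $c_1>\dots>c_r$ be positive integers with
\[
m_k-m_{k+1}\ge g\quad(k<d),\qquad c_1\le m_d,\qquad m_1\le gc_r .
\]
Then for every partition $\rho$ with at most $d$ parts, each at most $r$,
\[
(m_1,\dots,m_d)\cup(c_1-\rho'_1,\dots,c_r-\rho'_r)\ \sim\ [m_1-\rho_1]^g\cup\dots\cup[m_d-\rho_d]^g\cup(c_1,\dots,c_r).
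\]
\end{theorem}

When $r=0$ the conditions on the $c_l$ are void and the statement follows from \eqref{eq:basic}.

\begin{proof}
Write $m=(m_1,\dots,m_d)$ and $c=(c_1,\dots,c_r)$. We have $r\le c_1\le m_d$. We also have $d\le c_r$, because $gc_r\ge m_1>g(d-1)$. So the diagram of $\rho$ lies in those of $m$ and of $c'$. Let $V$ be the fibre product of $V_m$ and $V_{c'}$ over $V_\rho$, and let
\[
x=a+b,\qquad y=a^g+b
\]
act on it. There are exact sequences of $\kk[a,b]$-modules
\[
0\to V_{c'/\rho}\to V\to V_m\to0,\qquad 0\to V_{m/\rho}\to V\to V_{c'}\to 0 .
\]
By Lemma~\ref{lem:skew}, $x$ has type $m$ on $V_m$, with generators $b^{k-1}$, and $y$ has type $\bigcup_k[m_k-\rho_k]^g$ on $V_{m/\rho}$. Now use the lemma with $a$ and $b$ exchanged and with $1$ in place of $g$. It shows that $y=b+a\cdot a^{g-1}$ has type $c$ on $V_{c'}$, with generators $a^{l-1}$, and that $x$ has type $(c_1-\rho'_1,\dots,c_r-\rho'_r)$ on $V_{c'/\rho}$.

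Lift the generator $b^{k-1}$ of $V_m$ to $(b^{k-1},b^{k-1})\in V$. All monomials of degree at least $c_1$ vanish in $V_{c'}$, and $m_k\ge c_1$, so $x^{m_k}$ kills this lift. Thus the first sequence splits over $\kk[x]$.

Similarly, lift the generator $a^{l-1}$ of $V_{c'}$ to $(a^{l-1},a^{l-1})$. The terms of $y^{c_l}$ have weight at least $gc_l\ge m_1$, so they vanish in $V_m$ by \eqref{eq:vanish}. Thus the second sequence splits over $\kk[y]$. The Jordan types of $x$ and $y$ on $V$ are therefore as claimed.

Finally, $V$ has a basis consisting of the pairs $(\tau,\tau)$, $(\tau,0)$ and $(0,\tau)$, where $\tau$ runs through the basis monomials of $V_\rho$, $V_{m/\rho}$ and $V_{c'/\rho}$ respectively. Call $\tau$ the label of such a vector. A monomial $\tau'$ sends a basis vector with label $\tau$ to a sum of distinct basis vectors with label $\tau\tau'$. So the matrices of $x$ and $y$ have entries in $\{0,1\}$ and do not depend on $\kk$. They commute over $\mathbb Z$, as one sees by taking $\kk=\mathbb Q$.
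\end{proof}

\begin{example}
Taking $m=(5)$, $c=(3)$, $\rho=(1)$ and $g=3$ gives $(5,2)\sim(3,2,1,1)$, a pair that appears in \cite[Example 4.1]{BIK}. A similar transfer of a single box occurs in the classification for hooks \cite{KhKo}. Taking $m=(12,8)$, $c=(7,5,4)$, $\rho=(3,1)$ and $g=3$ gives $(12,8,5,4,3)\sim(7,5,4,3^4,2^2)$.
\end{example}

\section{Typical partitions}\label{sec:typical}

\begin{notation}\label{not}
Put $\epsilon=10^{-4}$ and
\[
K=\lceil s^{1/4}\rceil,\qquad G=\lceil s^{20\epsilon}\rceil,\qquad h=\lceil\lambda^7\rceil,\qquad\sigma=s^{1-\epsilon},
\]
and let $w$ be the power of two in $[\lambda^2,2\lambda^2)$. A \emph{block} is an interval $(jK,(j+1)K]$ with $j$ an integer. Let $L$, $M$ and $\Lambda$ be the largest multiples of $K$ not exceeding $s^{1-4\epsilon}$, $s/25$ and $5\epsilon s\lambda$, so that $L<\sigma<M<\Lambda$. A positive integer is \emph{short} if it is at most $L$, \emph{long} if it exceeds $\Lambda$, and \emph{medium} otherwise.

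The \emph{level} of a long integer $u$ is $t=\lfloor u/s\rfloor$. Put $t_1=\lfloor\lambda-23\log\lambda\rfloor$. We call $u$ \emph{low} if $t\le t_1$, and \emph{high} if $t_1<t\le\lambda+\frac35\log\lambda$. The \emph{window} of $u$ is
\[
W(u)=(u-R_t,u],\qquad R_t=\begin{cases}\lambda^4e^t&\text{if $u$ is low},\\ \lambda^{-4/5}e^t&\text{if $u$ is high}.\end{cases}
\]
Note that $s^{5\epsilon}\le R_t\le s\lambda^{-1/5}$. We cut each window into $h$ equal \emph{slots}, numbered $1,\dots,h$ from right to left.

Let $P$ be a partition. A size $i\le\sigma$ is \emph{poor} for $P$ if $if_i(P)<\sigma$. Let $\widetilde P$ be obtained from $P$ by deleting, for each $i\le\sigma$, exactly $\lceil\sigma/i\rceil$ parts of size $i$, or all of them if there are fewer. For $i\equiv2\pmod3$ with $s/100<i\le s/50$, the parts of $P$ of sizes $i-1$ and $i$ form a \emph{bin} of $P$. A bin of mass $u$ and length $g$ is the partition $[u]^g$. We say that a bin \emph{falls in} an interval if its mass lies in that interval.
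\end{notation}

\begin{definition}\label{def:typical}
A partition $P$ of $n$ is \emph{typical} if the following conditions hold.
\begin{enumerate}
\item[(T1)] We have $if_i(P)\le s\lambda^2$ for all $i$. For each block $\blk\subset(L,3\Lambda]$, the number of parts in $\blk$ is within $K^{3/5}$ of $\sum_{i\in\blk}q^i/(1-q^i)$.
\item[(T2)] No $i\le w^3$ is poor. Each $w$-term arithmetic progression in $[1,\sigma]$ has at most $\lambda$ poor terms. For each $i\in(w^3,L]$, at most $\lambda$ of the partitions $[i]^b$, $1\le b\le w$, have a poor part.
\item[(T3)] In each $w$-term arithmetic progression in $[1,M]$, at least $0.9w$ terms $i$ satisfy $if_i(\widetilde P)\ge M$.
\item[(T4)] For each integer $u\in(M,3\Lambda]$ there are $g\in[G,2G]$ and $g'\in[G^2,2G^2]$ with $[u]^g\subset\widetilde P$ and $[u]^{g'}\subset\widetilde P$.
\item[(T5)] If $u$ is low of level $t$, then $W(u)$ contains at most $2\lambda^4$ parts, and for each integer $g\in[60t,90t]$ at least $\lambda^{3.9}$ bins of length $g$ fall in $W(u)$.
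\item[(T6)] Let $u_1,\dots,u_h$ be low integers of the same level $t$ with disjoint windows, let $g\in[60t,90t]$, and let $E$ be a set of at most $h/\lambda$ slot numbers. Then at most $h\lambda^{3.5}$ bins of length $g$ fall in the slots of these windows that have a number in $E$.
\item[(T7)] The sum of $e^{m/s}$ over the parts $m$ of level greater than $t_1$ is at most $s\lambda^{3/5}$. If $u$ is high, then $W(u)$ contains at most $\lambda^{1/7}$ parts, and at least $\lambda^{1/6}$ bins fall in $W(u)$.
\end{enumerate}
Parts are counted with multiplicity, and progressions consist of distinct integers.
\end{definition}

By (T7), each long part of a typical partition is low or high.

\begin{proposition}\label{prop:typical}
The proportion of partitions of $n$ that are not typical is $O(\lambda^{-1/2})$.
\end{proposition}

\begin{proof}
We work with the measure $\Pr$, and call a probability \emph{negligible} if it is $O(s^{-k})$ for every $k$. We will show that the first clause of (T2) and condition (T7) fail with probability $O(\lambda^{-1/2})$, and that everything else fails with negligible probability. The two exceptional conditions do not involve the $f_i$ with $s<i\le2s$, so Lemma~\ref{lem:transfer} then completes the proof.

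For (T1), we have $\Pr(if_i>s\lambda^2)\le\min(e^{-\lambda^2},q^i)$, and the sum over $i$ is negligible. In a block above $L$, truncate each $f_i$ at $s\lambda^2/L=s^{4\epsilon+o(1)}$. This changes the mean negligibly. Hoeffding's inequality bounds the probability of a deviation of $K^{3/5}/2$ by $2\exp(-K^{1/5}s^{-8\epsilon-o(1)})$.

For (T2), each $i\le\sigma$ is poor with probability at most $1-q^{2\sigma}\le2s^{-\epsilon}$. So the first clause fails with probability at most $2w^3s^{-\epsilon}$. For $i>w^3$, no two of the partitions $[i]^b$, $b\le w$, have a size in common. Hence a given progression, or a given $i$, violates its clause with probability at most $(4ws^{-\epsilon})^\lambda$, which is negligible. There are at most $s^2$ progressions.

For (T3), each $i\le M$ satisfies the inequality with probability at least $q^{2\sigma+2M}>0.92$. By Hoeffding's inequality, a given progression fails with probability $e^{-\Omega(\lambda^2)}$.

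For (T4), we have $\Pr([u]^g\subset\widetilde P)\ge q^{u+4\sigma}\ge s^{-15\epsilon}/2$. For fixed $u$ and distinct $g\in[G,2G^2]$ these events involve different sizes, so they are independent. Each of the two ranges offers at least $s^{20\epsilon}$ values of $g$.

We turn to windows. Let $X$ be the number of parts in an interval of sizes above $\Lambda/2$, and let $\mu$ be its mean. Then $(3/2)^X$ has mean at most $e^{0.6\mu}$, so
\begin{equation}\label{eq:tail}
\Pr(X\ge k)\le e^{0.6\mu}(2/3)^k .
\end{equation}
A low window has $\mu\le(1+o(1))\lambda^4$, which gives the first clause of (T5).

For $1\le g=O(\lambda)$, the bin with sizes $i-1,i$ has length $g$ with probability
\[
(1-q^{i-1})(1-q^i)\sum_{j=0}^gq^{gi-j}\asymp gq^{gi},
\]
and its mass then lies in $[gi-g,gi]$. Let $t$ be the level of a low or high integer, let $g\in[60t,90t]$, and let $W\subset[(t-1)s,(t+1)s]$ be an interval of length at least $\lambda^2$. Then $W/g\subset(s/91,s/59)$. It follows that
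\begin{equation}\label{eq:bins}
\text{the expected number of bins of length $g$ falling in $W$ is }\asymp|W|e^{-t}.
\end{equation}
Different bins are independent. So Chernoff's bound gives the second clause of (T5), where the mean has order $\lambda^4$. In (T6) the mean is $O(h\lambda^3)$, so a given choice of data fails with probability at most $\exp(-h\lambda^{3.5})$. There are only $O(\lambda^2(2s)^h)$ choices.

For (T7), a part larger than $s(\lambda+\frac35\log\lambda)$ exists with probability $O(\lambda^{-3/5})$. The other parts contribute $O(s\log\lambda)$ to the expectation of the sum. By Markov's inequality the first clause fails with probability $O(\lambda^{-3/5}\log\lambda)$.

For the second clause of (T7) use, for each high level $t$, a grid of intervals of length $R_t/2$. Each window of level $t$ contains one grid interval and is covered by three, and $\lambda^{O(1)}$ grid intervals are needed in all. The mean number of parts in such an interval is $O(\lambda^{-4/5})$. Summing \eqref{eq:bins} over $g$ shows that the mean number of bins falling in it is $\Omega(\lambda^{1/5})$. By \eqref{eq:tail} and Chernoff's bound, the clause fails with probability at most $\lambda^{O(1)}\exp(-\Omega(\lambda^{1/7}))$.
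\end{proof}

\section{Taking a typical pair apart}\label{sec:proof}
In this section $P$ and $Q$ are typical partitions of $n$. Whenever a construction is described for one order of $P$ and $Q$, it is also carried out for the other.

Call a size $i\le\sigma$ \emph{good} if it is poor for neither $P$ nor $Q$. Condition (T2) has two consequences.
\begin{enumerate}
\item[(G1)] Each $w$-term arithmetic progression in $[1,\sigma]$ has at most $2\lambda$ terms that are not good. In any longer progression, the proportion of such terms is $O(1/\lambda)$.
\item[(G2)] For each short $i$ there is $b\le w$ such that all parts of $[i]^b$ are good.
\end{enumerate}
The \emph{reserve} $C$ is the partition with $\lceil\sigma/i\rceil$ parts of each good size $i$. We have $\widetilde P\cup C\subset P$ and $\widetilde Q\cup C\subset Q$. The reserve will not be used before Section~\ref{sec:short}.

We also set aside some parts that can be removed at any time.

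\begin{lemma}\label{lem:spare}
In each block contained in $(M,3\Lambda]$ one can choose $\lceil K^{2/3}\rceil$ parts $u$ of $P$ of distinct sizes, and for each of them a partition $D(u)=[u]^g\subset\widetilde Q$ with $g\in[G,2G]$, in such a way that no two of the $D(u)$ have a size in common.
\end{lemma}

\begin{proof}
By (T1) such a block $\blk$ contains at least $Ks^{-15\epsilon}/2$ parts, with frequencies $O(\lambda^2)$. So it contains at least $Ks^{-16\epsilon}$ distinct sizes of $P$. By (T4) each has a candidate for $D(u)$.

Choose the parts one at a time. If $[u]^g$ and $[u']^{g'}$ share a size, then $|u/g-u'/g'|<2$. For fixed $\blk$, $g$ and $g'$, this confines $u'$ to an interval of length at most $3K$. That interval contains $O(K^{2/3})$ chosen parts, and each of these excludes $O(G)$ values of $u$. So only $O(G^3K^{2/3})=o(Ks^{-16\epsilon})$ sizes in $\blk$ are ever excluded.
\end{proof}

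We call the chosen parts of $P$, and the corresponding parts of $Q$, \emph{spare}.

\subsection{Long parts}
A \emph{chain} consists of long parts $m_1>\dots>m_d$ of $P$, with $d\le h$, together with bins $[m_k-\rho_k]^g$ of $Q$ of one length $g$, such that
\[
m_k-\rho_k\in W(m_k),\qquad m_k-m_{k+1}\ge g,\qquad \rho_1\ge\dots\ge\rho_d .
\]
The \emph{cost} of the chain is $\rho_1$.

\begin{lemma}\label{lem:chains}
The long parts of $P$ that are not spare can be divided into chains of total cost $o(s)$, with no bin used twice.
\end{lemma}

\begin{proof}
Treat the high parts first, in increasing order. If a bin falling in $W(m)$ was taken by an earlier part, then that part lies in $W(m)$. So by (T7), applied to both $P$ and $Q$, a free bin falls in $W(m)$. Make $m$ a chain by itself with this bin. By (T7) the total cost of these chains is at most $\lambda^{-4/5}\cdot s\lambda^{3/5}=o(s)$.

Now fix a level $t\le t_1$. For each integer $g\in[60t,90t]$ create $\lceil\lambda^4/t\rceil=O(\lambda^3)$ \emph{hands} labelled $g$. List the parts of level $t$ in decreasing order and deal them cyclically to the hands. There are more than $2\lambda^4$ hands, so by (T5) the parts in one hand have disjoint windows. Each part $m$ in a hand labelled $g$ will receive a bin of length $g$ that falls in $W(m)$.

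We claim that at every moment at least $\lambda^{3.9}/2$ such bins are free. One of them can only have been taken by a part whose window meets $W(m)$, and that part has level $t-1$, $t$ or $t+1$. Each hand labelled $g$ at these levels contains at most five such parts. The high parts of this kind all lie in the window of the largest of them, so there are at most $\lambda^{1/7}$. Thus $O(\lambda^3)$ bins have been taken, and (T5) for $Q$ proves the claim.

Suppose that a hand labelled $g$ still has $h^2$ untreated parts. Divide $h^2$ of them, in decreasing order, into $h$ consecutive groups of $h$. Call $(k,l)$ \emph{occupied} if a free bin of length $g$ falls in slot $l$ of some part in group $k$. At least $h\lambda^{3.9}/2$ free bins of length $g$ fall in the windows of each group. So by (T6) for $Q$, for each $k$ more than $h/\lambda$ pairs $(k,l)$ are occupied.

One of the $2h-1$ diagonals $k+l=\mathrm{const}$ therefore contains at least $h/(2\lambda)$ occupied pairs. Choose a part $m$ and a bin for each of these pairs. As $k$ increases, both $m$ and $l$ decrease, so the difference between $m$ and the mass of its bin decreases. The parts differ by at least $R_t\ge g$. We have found a chain with at least $h/(2\lambda)$ parts and cost at most $R_t$.

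Repeat this until fewer than $h^2$ parts remain in the hand, and make each remaining part a chain by itself. By (T5) there are at most $3\lambda^4s/R_t$ parts of level $t$, and there are $O(\lambda^4)$ hands. So the chains of level $t$ cost at most
\[
R_t\Bigl(\frac{2\lambda}{h}\cdot\frac{3\lambda^4s}{R_t}+O(\lambda^4h^2)\Bigr)=O(s\lambda^{-2}+\lambda^{22}e^t).
\]
The sum over $t\le t_1$ is $O(s/\lambda)$.
\end{proof}

Let $g_0$ be the least multiple of $3$ with $g_0\ge M/L$. Then $g_0\asymp s^{4\epsilon}$.

\begin{proposition}\label{prop:long}
One can remove commuting pairs from $(P,Q)$ so that the long parts left are exactly the spare long parts, and so that the following hold. The other removed parts lie in $(\sigma,M]$ and are not divisible by $g_0$. In each block contained in $(L,M]$, the numbers of parts removed from $P$ and from $Q$ differ by at most $Ks^{-5\epsilon+o(1)}$.
\end{proposition}

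\begin{proof}
Consider a chain from Lemma~\ref{lem:chains}, and put $\rho=(\rho_1,\dots,\rho_d)$ and $r=\rho_1$. We look for $c_1>\dots>c_r$ in $(s/40,s/30]$ such that $c_l$ is a part of $Q$ and $c_l-\rho'_l$ is a part of $P$.

Suppose that $e$ occurs $r_e>0$ times as a part of $\rho'$, so that $e\le d\le h$. By (T3), any subinterval of $(s/40,s/30]$ of length $2r_e+\lambda^8$ contains $r_e$ pairs $c-e,c$ such that $c-e$ is a part of $P$, $c$ is a part of $Q$, and neither is divisible by $g_0$. Allot such an interval to each chain and each $e$, placing larger $e$ higher within a chain.

By (T5) and (T7) there are $O(s^{1-5\epsilon})$ long parts. So the total length needed, for all chains of $P$ and of $Q$, is at most twice the total cost plus $O(\lambda^8s^{1-5\epsilon})$. This is $o(s)$, so the intervals can be taken disjoint.

We have $c_1\le m_d$. The parts of a bin are at most $s/50$, so $m_1\le gs/50+\rho_1\le gc_r$. Thus Theorem~\ref{thm:glue} applies, and we remove the pair that it provides. The sizes in a bin are not divisible by $3$, so they are not divisible by $g_0$.

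It remains to count the parts removed from a block $\blk$. A pair $c-e,c$ affects $P$ and $Q$ equally unless it straddles an end of $\blk$, and at most $2h$ pairs do so. A used bin has length $g=O(\lambda)$. For fixed $g$, the used bins with a part in $\blk$ have masses in an interval of length $O(\lambda K)$. By (T5), the number of low parts of level $t$ assigned to these bins is
\[
O\bigl(\lambda^4(\lambda K/R_t+1)\bigr)\le Ks^{-5\epsilon+o(1)}.
\]
By (T7) there are only $\lambda^{O(1)}$ high parts. Summing over the $O(\lambda^2)$ pairs $(g,t)$, with $O(\lambda)$ parts in each bin, gives the bound.
\end{proof}

\subsection{Medium parts}

\begin{proposition}\label{prop:medium}
One can remove commuting pairs from $(P,Q)$ so as to leave $(P^*\cup C,Q^*\cup C)$, where all parts of $P^*$ and $Q^*$ are short.
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:long} and set the reserve aside. Below we take short parts from $\widetilde P$ and $\widetilde Q$ for three purposes. Their sizes will be, respectively, at least $s^{1-9\epsilon}$, equal to $s^{1-20\epsilon+o(1)}$, and equal to $s^{1-40\epsilon+o(1)}$. So the three uses do not conflict.

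We first make $P$ and $Q$ have equally many parts in each block $\blk\subset(L,\Lambda]$. Say that $P$ has more. If $\blk\subset(L,M]$, the excess is at most $Ks^{-5\epsilon+o(1)}$, by (T1) and Proposition~\ref{prop:long}. Apply (T3) to $P$ along the multiples $g_0i$ in $\blk$, and to $Q$ along the corresponding integers $i$. This gives at least $K/(2g_0)$ values of $i$ with $(g_0i)\subset\widetilde P$ and $(i^{g_0})\subset\widetilde Q$. These $i$ are short, and none of these parts has been used. Since $K/g_0\asymp Ks^{-4\epsilon}$, we can remove enough of the pairs $\bigl((g_0i),(i^{g_0})\bigr)$ to cancel the excess.

If $\blk\subset(M,\Lambda]$, the excess is at most $2K^{3/5}$ by (T1). We cancel it by removing pairs $\bigl((u),D(u)\bigr)$, with $u$ a spare part in $\blk$.

Now match the remaining parts of $P$ in each block with those of $Q$, in any way, and remove the matched pairs of equal parts. Fix $d$ with $1\le d<K$, and consider the matched pairs with $c-d$ in $P$ and $c$ in $Q$. By (T1) they can be split into at most $s\lambda^2/L$ sets, in each of which the values of $c$ are distinct. We remove these sets one after another, using $d$ spare parts of $P$ from $(2\Lambda,3\Lambda]$ for each. Altogether this takes at most $K^2s\lambda^2/L\le s^{0.6}$ spare parts, out of at least $(\Lambda/K)K^{2/3}\ge s^{0.9}$.

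Let $c_1>\dots>c_r$ be the values in one set, so that $r\le\Lambda$. By (T4), each unused spare part $m\in(2\Lambda,3\Lambda]$ has some $g\in[G^2,2G^2]$ with $[m-r]^g\subset\widetilde Q$. Earlier sets have used at most $2s^{0.6}$ sizes in partitions of this kind, and each such size occurs in $[m-r]^g$ for only $O(G^4)$ pairs $(m,g)$. So for at least $s^{0.9}/2$ of the parts $m$, the partition $[m-r]^g$ involves no used size.

By the pigeonhole principle, $\Omega(s^{0.9}/G^4)$ of these parts have the same $g$ and differ pairwise by at least $2g$. This number exceeds $K$, so we can choose $m_1>\dots>m_d$ among them. The partitions $[m_k-r]^g$ have no size in common. Also $c_1\le\Lambda<m_d$ and $m_1\le3\Lambda\le G^2L\le gc_r$. Theorem~\ref{thm:glue} with $\rho=(r^d)$ gives
\[
(m_1,\dots,m_d)\cup(c_1-d,\dots,c_r-d)\ \sim\ \bigcup_k[m_k-r]^g\cup(c_1,\dots,c_r),
\]
and we remove this pair.

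When all the sets are gone, no medium parts remain outside the reserve. Finally, remove each unused spare long part $u$ together with $D(u)$.
\end{proof}

\subsection{Short parts}\label{sec:short}
Let $I$ be the power of two in $[s^{1-2\epsilon},2s^{1-2\epsilon})$, and let $\mathbf e_i$ be the frequency sequence of the partition $(i)$. We first show that a small discrepancy among the good sizes near $I$ can be absorbed.

\begin{lemma}\label{lem:core}
Let $v$ be an integer sequence supported on the good sizes in $[I,2I)$, with $\sum iv_i=0$ and $|v_i|\le\kappa$ for all $i$, where $\kappa\ge1$. Then $v=X-Y$ for some partitions $X\sim Y$ whose parts are good and at most $54I$, and whose frequencies are at most $\kappa\lambda^{O(1)}$.
\end{lemma}

\begin{proof}
By \eqref{eq:basic} it suffices to write $v$ as a sum of differences of commuting pairs, with the stated bounds on the totals.

By (G1), both $c$ and $2c$ are good for at least $I/2$ values $c\in[I,2I)$. Using each pair $(2c)\sim(c,c)$ at most $O(\kappa)$ times, in one order or the other, we reduce to the case $\sum v_i=0$. Now $v$ is supported on the good sizes in $[I,4I)$, and its entries are $O(\kappa)$.

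Let $\mathcal D$ consist of $1,\dots,w$ and the powers of two up to $2I$. A positive or negative \emph{step} of length $d\in\mathcal D$ is a vector $\pm(\mathbf e_c-\mathbf e_{c-d})$, where $c-d$ and $c$ are good and lie in $[I,5I)$. Call a list of steps \emph{light} if each size occurs in at most $\kappa\lambda^{O(1)}$ of them.

\smallskip\noindent
\emph{The vector $v$ is the sum of a light list of steps.} Cut $[I,5I)$ into $2^p$ cells of length $w$, and let $U_j$ be the sum of $v$ over cell $j$. We use the dimension exchange method of load balancing \cite{Cy}. For each $j$ in the first half, transfer units between cells $j$ and $j+2^{p-1}$ until the two values differ by at most one. Since $\sum U_j=0$, an even number of these pairs have an odd sum. Give the larger value to the first half in exactly half of those pairs. Then both halves have sum zero, and $\max|U_j|$ has not increased. Continue within each half.

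After $p$ rounds every $U_j$ is zero, and each cell has taken part in $O(pw\kappa)$ unit transfers. By (G1), and since $w>4\lambda$, each transfer between cells $j$ and $j+2^k$ is realized by a step of length $2^kw$. What is left of $v$ has sum zero on every cell, so it is a sum of steps of length less than $w$. The resulting list is light.

\smallskip\noindent
\emph{We may assume that positive and negative steps of each length are equally many.} Let $N\le I\kappa\lambda^{O(1)}$ be the number of steps. Let $\nu_d$ be the number of positive steps of length $d$ minus the number of negative ones. Then $\sum d\nu_d=\sum iv_i=0$. For $d>1$ in $\mathcal D$, put $d'=\lfloor d/2\rfloor$. The three steps
\[
(\mathbf e_{c+d}-\mathbf e_c),\qquad-(\mathbf e_{c+d'}-\mathbf e_c),\qquad-(\mathbf e_{c+d}-\mathbf e_{c+d'})
\]
have sum zero. By (G1) they are available for at least $I/2$ values $c\in[I,2I)$. Going through $\mathcal D$ in decreasing order, append $|\nu_d|$ such triples or their negatives, spread evenly over $c$, so as to make $\nu_d=0$. At the end $\nu_1=0$ as well, since $\sum d\nu_d$ remains zero.

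When we reach a length $d\ge w$, the numbers $\nu_e$ with $e<d$ still have their original values. So the relation $\sum e\nu_e=0$ gives $|\nu_d|\le N$. When we reach $w$ we thus have $\sum e|\nu_e|\le2wN$, and this sum does not increase afterwards. Hence at most $2wN$ triples are appended for each $d$, and the list remains light.

\smallskip\noindent
\emph{Realizing the steps.} Fix $d\in\mathcal D$, and suppose each size occurs in at most $\kappa'$ steps. Sort the positive steps of length $d$ and deal them cyclically into $\kappa'$ piles. Do the same with the negative steps. Within a pile the steps are distinct, and corresponding piles have the same number $r\le4I$ of steps. Let $c_1>\dots>c_r$ and $\bar c_1>\dots>\bar c_r$ be the upper ends of the steps in a positive pile and in the corresponding negative pile. These numbers lie in $[I+d,5I)$.

By (G1), and since $d\le2I$, there are integers $i_1>\dots>i_d$ in $[I/4,I/2+d]$ such that all the $i_k$ and all the $m_k=20i_k+r$ are good. We have $m_d\ge5I$ and $m_1\le14I+20d\le\min\{20(I+d),54I\}$. So Theorem~\ref{thm:glue} applies to both piles, with $g=20$ and $\rho=(r^d)$. It gives
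\begin{align*}
(i_1^{20},\dots,i_d^{20})\cup(c_1,\dots,c_r)&\ \sim\ (m_1,\dots,m_d)\cup(c_1-d,\dots,c_r-d),\\
(m_1,\dots,m_d)\cup(\bar c_1-d,\dots,\bar c_r-d)&\ \sim\ (i_1^{20},\dots,i_d^{20})\cup(\bar c_1,\dots,\bar c_r).
\end{align*}
The sum of the left sides minus the sum of the right sides is the sum of the steps in the two piles. Each size occurs $O(1)$ times in these two pairs. There are $|\mathcal D|\kappa'\le\kappa\lambda^{O(1)}$ pairs of piles in all, which gives the bound on the frequencies.
\end{proof}

\begin{proposition}\label{prop:short}
Let $P^*\subset P$ and $Q^*\subset Q$ have the same mass and only short parts. Then $P^*\cup C\sim Q^*\cup C$.
\end{proposition}

\begin{proof}
It suffices to find $X\sim Y$ with $X-Y=P^*-Q^*$ and $X\subset P^*\cup C$. Indeed, the partitions $(P^*\cup C)-X$ and $(Q^*\cup C)-Y$ are then equal, and \eqref{eq:basic} applies.

Start with $v=P^*-Q^*$. To \emph{apply} a commuting pair $(X_0,Y_0)$ is to replace $v$ by $v-X_0+Y_0$, which preserves $\sum iv_i=0$. We will reduce $v$ to zero, and take $(X,Y)$ to be the union of the pairs applied. For short $i$, let $\mathcal A_i$ be the set of integers $a$ such that $ai$ is good and lies in $[I,2I)$. By (G1), all but a proportion $O(1/\lambda)$ of the integers in $[I/i,2I/i)$ belong to $\mathcal A_i$.

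(i) For each short $i$, apply the pairs $(i^a)\sim(ai)$, in the order that decreases $|v_i|$, running cyclically through $a\in\mathcal A_i$ until $i|v_i|<2I$. By (T1) this takes at most $s\lambda^2/I$ pairs. Since $|\mathcal A_i|\ge I/(2L)$ and $sL\le I^2$, each $a$ is used $O(\lambda^2)$ times.

(ii) For each short $i$ that is not good, take $b$ from (G2), and apply the pair $(i)\sim[i]^b$ in the appropriate order $|v_i|$ times. This makes $v_i=0$. A good size is affected by at most $2w^2$ values of $i$, each contributing mass less than $2I$. So now $j|v_j|=O(w^2I)$ for every good short $j$.

(iii) For each good short $j$, write $v_j$ as a sum of $O(w^2)$ integers $z$ with $|z|\le I/(2j)$. By the density of $\mathcal A_j$, each $z$ equals $a-a'$ for some $a,a'\in\mathcal A_j$. Applying the pairs $\bigl((j^a),(aj)\bigr)$ and $\bigl((a'j),(j^{a'})\bigr)$ for each $z$ makes $v_j=0$.

Now $v$ is supported on the good sizes in $[I,2I)$. Each such size has been used $O(w^2)$ times for each of its divisors, and so $s^{o(1)}$ times in all, by the divisor bound. Lemma~\ref{lem:core} with $\kappa=s^{o(1)}$ supplies a last pair that reduces $v$ to zero.

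The parts of size $i$ placed in $X$ in order to decrease a positive $v_i$ in (i) and (ii) number at most $f_i(P^*)$. All other parts of $X$ are good, and those of any one size have total mass at most $Is^{o(1)}\le\sigma$. Hence $X\subset P^*\cup C$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:main}]
Proposition~\ref{prop:typical} gives the number of typical partitions, as $\lambda\asymp\log n$. Let $P$ and $Q$ be typical. Proposition~\ref{prop:medium} reduces the claim $P\sim Q$ to $P^*\cup C\sim Q^*\cup C$. Since the two members of each removed pair have the same mass, $|P^*|=|Q^*|$. So Proposition~\ref{prop:short} proves the claim. The corollary follows, because $1+A$ and $1+B$ commute exactly when $A$ and $B$ do.
\end{proof}

\section{Remarks and Questions}\label{sec:remarks}
We use two classical facts in this section. By Erd\H{o}s and Lehner \cite{EL}, for almost all partitions of $n$ both the largest part and the length are $(1+o(1))s\lambda$. By the Hardy--Ramanujan formula \cite{HR}, a fixed partition of mass $m=O(s\lambda)$ is contained in a proportion $p(n-m)/p(n)=(1+o(1))e^{-m/s}$ of the partitions of $n$.

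\subsection{The exceptional pairs}
The proportion of pairs that do not commute cannot decay faster than a power of $n$.

\begin{proposition}\label{prop:lower}
The proportion of pairs of partitions of $n$ that commute over no field is at least $n^{-1/2-o(1)}$.
\end{proposition}

\begin{proof}
Over any infinite field, the fibre of $\mathfrak D$ over a stable partition is in bijection with the set of partitions having it as their list of diagonal hook lengths \cite[Section 2.4]{IKM}. So the largest part of $\mathfrak D(P)$ has the same distribution as the largest hook length of $P$, which is $(2+o(1))s\lambda$ for almost all $P$.

Fix $\delta>0$. For each $m$ between $(2+\delta)s\lambda$ and $(2+\delta)s\lambda+s$, there are $(1-o(1))p(n-m)$ partitions $Q$ with largest part $m$. Together these make up a proportion $\Omega(s^{-1-\delta})$ of all partitions. For almost all $P$, none of them is dominated by $\mathfrak D(P)$, so none commutes with $P$.
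\end{proof}

We expect this obstruction to be the main one.

\begin{conjecture}
Over every field, the proportion of pairs of partitions of $n$ that do not commute is $n^{-1/2+o(1)}$.
\end{conjecture}

\subsection{Comparison with other constructions}
Much of the work on $\mathfrak D$ passes through the punctual Hilbert scheme, that is, through pairs of matrices with a common cyclic vector \cite{BaI,KO}. Neither these pairs nor the almost rectangular splittings of \cite{BW} can account for Theorem~\ref{thm:main}.

\begin{proposition}\label{prop:old}
For almost all pairs $(P,Q)$ of partitions of $n$ the following hold.
\begin{enumerate}
\item There is no Artinian algebra $\kk[x,y]/\mathfrak a$ on which $x$ and $y$ are nilpotent of types $P$ and $Q$.
\item The partitions $P$ and $Q$ do not arise from a common partition by splitting its parts into almost rectangular partitions.
\end{enumerate}
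\end{proposition}

\begin{proof}
(1) For such an algebra $V$ we have $\dim V/(x^i,y^j)V\le ij$, so $\dim V/x^iV\le ij+\dim y^jV$. Taking $j$ to be the $i$-th part of $Q$ shows that $Q$ dominates $P'$. By a theorem of B.~Pittel \cite{Pi}, almost no pairs of partitions of $n$ are comparable in the dominance order.

(2) The expected number of pairs of parts in $[0.9s\lambda,2s\lambda]$ that differ by at most one is $O(s^{-0.8})$. So for almost all $P$ the largest part $m=(1+o(1))s\lambda$ exceeds the next by at least two. A common splitting then forces $[m]^g\subset Q$ for some $g$. The values $g\le s^{0.6}$ account for a proportion at most $s^{-0.4+o(1)}$ of the partitions $Q$. If $g>s^{0.6}$, then $if_i(Q)\ge m/2$ for some $i\le s^{0.4+o(1)}$, and this holds for a proportion at most $s^{-0.1+o(1)}$.
\end{proof}

\subsection{Further questions}
Stable partitions are not typical, so Theorem~\ref{thm:main} says nothing about the strata studied in \cite{BIK}. What proportion of the partitions of $n$ commute with a random stable partition?

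Any $k$ typical partitions commute in pairs. For fixed $k\ge3$, are almost all $k$-tuples of partitions of $n$ the Jordan types of $k$ mutually commuting matrices?

\end{document}
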